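\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PPP}{\overline{\mathcal{P}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Strip preservers, one zero at a time]{A short proof of the classification of operators preserving zeros in a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"and\'en and Chasse classified the linear operators on complex polynomials which keep all zeros in a closed strip, by reducing the question to half-planes. We give a short, self-contained proof of their theorem. The zeros of the input polynomial are released from the strip one at a time, and symmetry allows them all to be released to the same side. The only analytic tools are the intermediate value theorem and the continuity of zeros. The argument also applies when the strip is replaced by an arbitrary domain, and it yields the corresponding theorem for an annulus.
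\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

In 1914, P\'olya and Schur \cite{PS} determined the diagonal operators which preserve the reality of the zeros of a polynomial. Their theorem is the model for the following question, raised in this generality by Craven and Csordas \cite{CC}.

\begin{problem}\label{problem}
Given a region of the plane, which linear operators send every polynomial with all its zeros in the region either to another such polynomial or to $0$?
\end{problem}

Borcea and Br\"and\'en \cite{BB1} gave the answer for lines, circles and closed circular domains, and Melamud \cite{M} treated open circular domains. Leake \cite{L} later recast the circular case in the language of representation theory. Strips are of interest because of de~Bruijn's work on Fourier transforms with real zeros \cite{D}; special families of operators acting on them are studied in \cite{C,KTV}. Problem~\ref{problem} for complex polynomials and a closed strip was solved by Br\"and\'en and Chasse \cite{BC}. The purpose of this paper is to simplify the proof of their theorem.

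We keep the notation of \cite{BC}. A polynomial in $m$ variables is \emph{$\Omega$-stable} if it has no zero in the set $\Omega\subseteq\CC^m$, and $\PP(\Omega)$ is the set of such polynomials. Let $\CC_n[z]$ be the space of polynomials in $z$ of degree at most $n$, and for $\Omega\subseteq\CC$ put $\PP_n(\Omega)=\PP(\Omega)\cap\CC_n[z]$. An operator \emph{preserves $\Omega$-stability} if it sends each $\Omega$-stable polynomial in its domain into $\PP(\Omega)\cup\{0\}$.

\begin{theorem}[{Br\"and\'en--Chasse \cite[Theorem 1.1]{BC}}]\label{strip}
Suppose that the complement of the union of two open half-planes $H_1$, $H_2$ is a closed strip with non-empty interior. A linear operator $T:\CC_n[z]\to\CC[z]$ preserves $H_1\cup H_2$-stability if and only if at least one of the following holds.
\begin{enumerate}
\item There are a linear functional $\alpha$ and a polynomial $p\in\PP(H_1\cup H_2)$ such that $T(f)=\alpha(f)p$ for all $f$.
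\item For each $j\in\{1,2\}$ there is a $k\in\{1,2\}$ such that
\[
T(\PP_n(H_k))\subseteq\PP(H_j)\cup\{0\}.
\]
\end{enumerate}
\end{theorem}

In unbounded degree, condition (ii) can be read off from the \emph{symbol}
\[
\overline{G}_T(z,w)=T(e^{-zw})=\sum_{m=0}^\infty T(z^m)\frac{(-w)^m}{m!}.
\]
Write $H$ and $H^*$ for the open upper and lower half-planes, and $\PPP(\Omega)$ for the set of entire functions which are locally uniform limits of polynomials in $\PP(\Omega)$.

\begin{theorem}[{Br\"and\'en--Chasse \cite[Theorem 1.2]{BC}}]\label{trans}
Let $\mu>0$, $H_1=\{\Im z>\mu\}$ and $H_2=\{\Im z<-\mu\}$. A linear operator $T:\CC[z]\to\CC[z]$ preserves $H_1\cup H_2$-stability if and only if it has the form \textup{(i)} of Theorem~\ref{strip} or, for each $j\in\{1,2\}$,
\begin{equation}\label{symbol}
e^{i\mu w}\overline{G}_T(z,w)\in\PPP(H_j\times H)
\quad\text{or}\quad
e^{-i\mu w}\overline{G}_T(z,w)\in\PPP(H_j\times H^*).
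\end{equation}
\end{theorem}

The only earlier proof of Theorem~\ref{strip} known to us is the one in \cite[Section~2]{BC}. It has two stages. First a line in the strip is fixed, and the Hermite--Biehler and Hermite--Kakeya theorems, together with a homotopy of polynomials, show that $T$ behaves well on one of the two sides of that line. Then the line is moved across the strip, and a case analysis shows that the good side cannot change on the way.

We need neither stage. Instead we take the zeros of the input as coordinates, and study
\begin{equation}\label{F}
F_T(\zeta,x_1,\dots,x_n)=T\big((z-x_1)\cdots(z-x_n)\big)(\zeta).
\end{equation}
This polynomial is symmetric in $x_1,\dots,x_n$ and has degree at most one in each of them. The equation $F_T=0$ can therefore be solved for any one $x_\ell$. The solution is a continuous function which cannot cross the strip, so $x_\ell$ may be let out of the strip on the other side. Symmetry then makes the same side work for every $\ell$.

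Several ingredients have precedents. The perturbation in Lemma~\ref{nonzero} goes back to \cite[Lemma~1]{BB1} and is also used in \cite{BC}. Lemma~\ref{one} is a variant of \cite[Lemma~2.3]{BC}, which is applied there to the pencil spanned by the real and imaginary parts of a polynomial. The polynomial $F_T$ is the polarization in $w$ of $T((z-w)^n)$. Polarization is a basic tool in \cite{BB2}, and treating one zero at a time is familiar from the proof of Grace's theorem by polar derivatives \cite[Chapter~3]{RS}. Non-circular regions for Grace's theorem are studied by Sendov and Sendov \cite{SS}. Our contribution is to apply the one-variable lemma to the zeros themselves, and to finish by symmetry (Lemma~\ref{sym}).

Since no reflection in a line is involved, the shape of the strip hardly matters. By a \emph{domain} we mean a non-empty connected open set.

\begin{theorem}\label{domain}
Let $S\subsetneq\CC$ and $\Omega\subseteq\CC$ be domains, and let $T:\CC_n[z]\to\CC[z]$ be a linear operator of rank at least two. Suppose that $T(p)\in\PP(\Omega)\cup\{0\}$ for every $p$ of degree $n$ with all its zeros in $S$. Then $\CC\setminus S$ has a connected component $K$ such that $T(p)\in\PP(\Omega)$ for every $K$-stable $p$ of degree $n$.
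\end{theorem}

Section~\ref{sec:strip} contains the proof of Theorem~\ref{strip}, which uses no result from the theory of stability preservers. Theorem~\ref{trans} is then deduced, as in \cite{BC}, from the half-plane theorem of \cite{BB1}. In Section~\ref{sec:domain} we prove Theorem~\ref{domain} and apply it to an annulus.

\section{Strip preservers, one zero at a time}\label{sec:strip}

Let $H_1,H_2$ be as in Theorem~\ref{strip}. Define two open half-planes and an open strip by
\[
U_1=\CC\setminus\overline{H_1},\qquad U_2=\CC\setminus\overline{H_2},\qquad S=U_1\cap U_2 .
\]
Then $S$ is non-empty and $U_1\cup U_2=\CC$. We begin by disposing of the possibility that an image is identically zero.

\begin{lemma}\label{nonzero}
Let $\Omega\subseteq\CC$, and let $T:\CC_n[z]\to\CC[z]$ be linear of rank at least two. If $T(p)\in\PP(\Omega)\cup\{0\}$ for every $p$ of degree $n$ with all its zeros in $S$, then $F_T$ is $\Omega\times S^n$-stable.
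\end{lemma}

\begin{proof}
Suppose that $T(p)(\zeta)=0$, where $\zeta\in\Omega$ and $p$ has degree $n$ and all its zeros in $S$. The range of $T$ has dimension at least two, so it contains a polynomial $T(q)\not\equiv0$ which vanishes at $\zeta$. As $S$ is open, for all small $\varepsilon$ the polynomial $p+\varepsilon q$ has degree $n$ and all its zeros in $S$. Its image $T(p)+\varepsilon T(q)$ vanishes at $\zeta$, and so is identically zero. Comparing two values of $\varepsilon$ gives $T(q)\equiv0$, a contradiction.
\end{proof}

The next lemma releases one variable from the strip.

\begin{lemma}\label{one}
Let $D\subseteq\CC^m$ be open and convex, and let $f,g$ be polynomials on $\CC^m$. If $f(u)+xg(u)$ is $D\times S$-stable, then it is $D\times U_1$-stable or $D\times U_2$-stable.
\end{lemma}

\begin{proof}
Otherwise it has zeros $(u,x)$ and $(v,y)$ with $u,v\in D$ and with $x,y$ on opposite sides of $S$. We have $g(u)\ne0$, for if $g(u)=0$ then $f(u)=0$ as well, and every point of $\{u\}\times S$ is a zero. Likewise $g(v)\neq0$. A complex line through $u$ and $v$ meets $D$ in a convex open subset of that line, where $g$ has only finitely many zeros. Hence some path in $D$ joins $u$ to $v$ and avoids the zeros of $g$. Along this path $-f/g$ moves continuously from $x$ to $y$, so it takes a value in $S$. This produces a zero in $D\times S$, a contradiction.
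\end{proof}

In a symmetric polynomial, all the variables can be released to the same side.

\begin{lemma}\label{sym}
Let $\Omega\subseteq\CC$ be a convex domain. Let $F(\zeta,x_1,\dots,x_n)$ be a polynomial which is symmetric in $x_1,\dots,x_n$ and has degree at most one in each $x_\ell$. If $F$ is $\Omega\times S^n$-stable, then it is $\Omega\times U_1^n$-stable or $\Omega\times U_2^n$-stable.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{one} to $x_1,\dots,x_n$ in turn. Each time the remaining variables range over a product of open convex sets, and one factor $S$ is enlarged to a half-plane. At the end we know that
\[
F\ne0\quad\text{on}\quad\Omega\times V_1\times\cdots\times V_n,
\qquad\text{where each }V_\ell\in\{U_1,U_2\}.
\]
If the $V_\ell$ all coincide, we are done. If both half-planes occur, then by symmetry $F$ is non-zero on both $\Omega\times U_1\times S^{n-1}$ and $\Omega\times U_2\times S^{n-1}$, that is, on $\Omega\times\CC\times S^{n-1}$. An affine function of $x_1$ with no zero in $\CC$ is constant, so the coefficient of $x_1$ in $F$ vanishes on the open set $\Omega\times S^{n-1}$, and hence identically. By symmetry $F$ depends on none of the $x_\ell$, and then it is even $\Omega\times\CC^n$-stable.
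\end{proof}

\begin{proof}[Proof of Theorem~\ref{strip}]
Each of (i) and (ii) is sufficient, because $\PP(H_1\cup H_2)=\PP(H_1)\cap\PP(H_2)$.

Conversely, let $T$ preserve $H_1\cup H_2$-stability. For $s\in S$, the powers of $z-s$ are $H_1\cup H_2$-stable and span the domain of $T$. So if $T$ has rank one, its range is spanned by an $H_1\cup H_2$-stable polynomial, and (i) holds. If $T=0$, then (i) holds with $\alpha=0$ and $p=1$.

Now let $T$ have rank at least two, and fix $j$. By Lemmas~\ref{nonzero} and~\ref{sym} with $\Omega=H_j$, there is a $k$ for which $F_T$ is $H_j\times U_k^n$-stable. In other words, $T$ sends every polynomial of degree $n$ with all its zeros in $U_k$ into $\PP(H_j)$. Every $p\in\PP_n(H_k)$ is a limit of such polynomials: move the zeros of $p$ slightly from $\overline{U_k}$ into $U_k$, and multiply by $(1-z/b)^{n-\deg p}$ with $b\to\infty$ in $U_k$. Since $T$ is continuous on the finite-dimensional space $\CC_n[z]$, Hurwitz's theorem gives $T(p)\in\PP(H_j)\cup\{0\}$. This is (ii).
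\end{proof}

\begin{remark}
Lemma~\ref{sym} fails without symmetry. For $S=\{|\Im z|<1\}$, the polynomial $x_1-x_2+2i$ has no zero in $S^2$, but it has zeros in both $U_1^2$ and $U_2^2$.
\end{remark}

The passage to symbols rests on the following published result.

\begin{theorem}[{Borcea--Br\"and\'en \cite[Theorem 6]{BB1}}]\label{half}
A linear operator $R$ on $\CC[z]$ preserves $H$-stability if and only if $\overline{G}_R\in\PPP(H\times H)$, or $R(f)=\alpha(f)p$ for some linear functional $\alpha$ and some $p\in\PP(H)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{trans}]
The maps $\phi_1(z)=z+i\mu$ and $\phi_2(z)=-z-i\mu$ take $H$ onto $H_1$ and $H_2$. With $L_k(p)=p\circ\phi_k$, the inclusion
\begin{equation}\label{incl}
T(\PP(H_k))\subseteq\PP(H_j)\cup\{0\}
\end{equation}
says that $L_jTL_k^{-1}$ preserves $H$-stability. The symbol of this operator is
\[
e^{i\mu w}\overline{G}_T(\phi_j(z),w)\quad\text{if }k=1,
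\qquad
e^{i\mu w}\overline{G}_T(\phi_j(z),-w)\quad\text{if }k=2.
\]
By Theorem~\ref{half}, the $k$th alternative in \eqref{symbol} therefore implies \eqref{incl}, and is equivalent to it when $T$ has rank at least two. Sufficiency follows.

For necessity, operators of rank at most one have the form (i), exactly as before. If the rank is at least two, then so is the rank of the restriction of $T$ to $\CC_n[z]$ for all large $n$, and these restrictions satisfy (ii) of Theorem~\ref{strip}. Given $j$, some $k$ serves for infinitely many $n$. The sets $\PP_n(H_k)$ increase with $n$, so \eqref{incl} holds for this $k$, and \eqref{symbol} follows.
\end{proof}

\section{Extensions to arbitrary domains}\label{sec:domain}

In this section $S$ is any domain other than $\CC$. The part of the half-planes $U_1,U_2$ is played by the sets $U_K=\CC\setminus K$, where $K$ runs over the components of $\CC\setminus S$. Each $U_K$ contains $S$, and $U_K\cup U_{K'}=\CC$ when $K\neq K'$.

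\begin{lemma}\label{onegen}
Each $U_K$ is a domain. If $D\subseteq\CC^m$ is a domain, $f,g$ are polynomials, and $f(u)+xg(u)$ is $D\times S$-stable, then it is $D\times U_K$-stable for some $K$.
\end{lemma}

\begin{proof}
The component $K$ is closed, so $U_K$ is open. Given $a\in U_K\setminus S$, let $b$ be a point of $\overline{S}$ nearest to $a$. The segment $[a,b]$ misses $S$, so it lies in the component of $\CC\setminus S$ containing $a$, which is not $K$. Thus $S\cup[a,b]$ is a connected subset of $U_K$. It follows that $U_K$ is connected.

At a point of $D$ where $g=0$ we have $f\neq0$, and such points contribute no zeros of $f+xg$. In particular, any $K$ will do if $g\equiv0$. Otherwise $D'=\{u\in D:g(u)\ne0\}$ is connected. Indeed, the proof of Lemma~\ref{one} shows this when $D$ is a ball. In general, any two points of $D'$ are linked by a chain of overlapping open balls in $D$, and each overlap meets $D'$. The image of $D'$ under $-f/g$ is then a connected subset of $\CC\setminus S$, and we take $K$ to be the component containing it.
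\end{proof}

\begin{proof}[Proof of Theorem~\ref{domain}]
The proof of Lemma~\ref{nonzero} uses only that $S$ is open, so $F_T$ is $\Omega\times S^n$-stable. A product of domains is a domain, so we may apply Lemma~\ref{onegen} to $x_1,\dots,x_n$ in turn. This shows that $F_T$ is $\Omega\times U_{K_1}\times\cdots\times U_{K_n}$-stable for some components $K_1,\dots,K_n$. If two of these differ, then by symmetry $F_T$ is $\Omega\times\CC\times S^{n-1}$-stable, and as in Lemma~\ref{sym} it depends on none of the $x_\ell$. In either case $F_T$ is $\Omega\times U_K^n$-stable for some $K$, which is the assertion.
\end{proof}

For bounded regions it is natural to fix the degree exactly; see \cite[Problem~3]{BB1}. Put $\PP_n^{=}(\Omega)=\PP_n(\Omega)\setminus\CC_{n-1}[z]$.

\begin{corollary}\label{annulus}
Let $C_1=\{|z|<r\}$ and $C_2=\{|z|>R\}$, where $0<r<R$, and let $T:\CC_n[z]\to\CC[z]$ be linear of rank at least two. Then
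\[
T(\PP_n^{=}(C_1\cup C_2))\subseteq\PP(C_1\cup C_2)\cup\{0\}
\]
if and only if for each $j\in\{1,2\}$ there is a $k\in\{1,2\}$ with $T(\PP_n^{=}(C_k))\subseteq\PP(C_j)\cup\{0\}$.
\end{corollary}

\begin{proof}
Sufficiency is immediate. For necessity, apply Theorem~\ref{domain} with $S=\{r<|z|<R\}$ and $\Omega=C_j$. The component $K$ is $\overline{C_k}$ for some $k$. Every member of $\PP_n^{=}(C_k)$ is a limit of $\overline{C_k}$-stable polynomials of degree $n$, and Hurwitz's theorem completes the proof.
\end{proof}

\section{Closing remarks}

We point out two cases of Problem~\ref{problem} which the method does not reach.

\begin{enumerate}
\item The complement of an open convex sector is connected, so Theorem~\ref{domain} gives no reduction to half-planes there. A double sector is not covered either, because its interior is disconnected.
\item Lemma~\ref{nonzero} relies on complex perturbations, and Lemma~\ref{sym} moves the zeros independently of one another. Neither is possible within the real polynomials. Indeed, an operator may keep the zeros of all real polynomials in a strip without doing so for complex ones \cite[Example~3.1]{BC}.
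\end{enumerate}

\end{document}
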